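# Universal $Z_n$-sets and $\sigma Z_n$-sets in Hilbert cube manifolds and Menger manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Repovš constructed and characterized the universal meager $F_\sigma$-sets, that is, the universal $\sigma Z_0$-sets, in Hilbert cube manifolds. They conjectured that the Hilbert cube contains a $Z_n$-absorptive set for every $n$. We prove this in all Hilbert cube manifolds and all Menger manifolds. We characterize these sets, identify their complements as Nöbeling manifolds, and construct closed universal $Z_n$-sets. We also solve their two problems on tame $G_\delta$-sets. In particular, the least number of tame $G_\delta$-sets covering the Hilbert cube is the additivity of Lebesgue measure.

## 1. Introduction

All spaces are separable and metrizable. Write $I=[0,1]$ and $Q=I^\omega$. Let $\mu^m$ be the $m$-dimensional universal Menger compactum, and put $\mu^\omega=Q$.

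A set $G\subset M$ is *$n$-dense* if the maps $I^n\to G$ are dense in $C(I^n,M)$. A *$Z_n$-set* is a closed set with $n$-dense complement, and a *$\sigma Z_n$-set* is a countable union of $Z_n$-sets. Thus the $\sigma Z_0$-sets are the meager $F_\sigma$-sets.

A $Z_n$-set or $\sigma Z_n$-set is *universal* if every set of the same kind can be moved into it by a homeomorphism of $M$. A $\sigma Z_n$-set $B$ is *$Z_n$-absorptive* if for every $Z_n$-set $K$, open set $V\subset M$ and open cover $\mathcal U$ of $V$, there is a homeomorphism $h$ of $V$ that is $\mathcal U$-near the identity and satisfies $h(K\cap V)\subset B$.

### Previous results

In $\mu^m$-manifolds, the two extreme cases were known.

* For $n\ge m$, the $Z_n$-sets are the ordinary $Z$-sets. The absorptive sets are the classical pseudo-boundaries of Anderson, Bessaga–Pełczyński, West and Chigogidze; see [4, 9, 16].
* For $n=0$, Banakh and Repovš constructed closed universal sets [2]. They proved that the universal $\sigma Z_0$-sets are exactly the $Z_0$-absorptive sets, and exactly the complements of dense tame $G_\delta$-sets [1, Theorem 4]. They treated Menger manifolds in [3].

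Conjecture 1 of [1] asserts that $Q$ contains a $Z_n$-absorptive set for every $n$. Problem 1.6 of [3] asks whether each Menger compactum contains a universal $Z_n$-set and a universal $\sigma Z_n$-set for every $n$. To my knowledge, no case with $0<n<m$ was known.

Euclidean manifolds are also covered by [1] when $n=0$, and their tame compacta were treated by Geoghegan and Summerhill [13]. We do not consider them here.

### New results

Let $1\le m\le\omega$ and $0\le n\le m$, and let $M$ be a nonempty $\mu^m$-manifold.

**Theorem A.** *For every open cover $\mathcal U$ of $M$ there is a $Z_n$-set $S\subset M$ such that every $Z_n$-set can be moved into $S$ by a homeomorphism of $M$ that is $\mathcal U$-near the identity.*

The characterization of universal $\sigma Z_n$-sets needs a replacement for tameness.

* A *UV-map* is a proper surjection whose fibres are $UV^{m-1}$, or cell-like if $m=\omega$ (see Section 2).
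* A set is *$n$-thin* if it is a countable union of compact $Z$-sets of dimension at most $n$.
* An *$n$-collapse* of $M$ is a pair $(\pi,P)$, where $\pi:M\to M$ is a UV-map, $P$ is $n$-thin, and $\pi$ is one-to-one over $M\setminus P$. The last condition means that each point outside $P$ has exactly one preimage.
* A set $G\subset M$ is *$n$-collapsible* if for every open $V\subset M$ and every open cover $\mathcal U$ of $V$ there is an $n$-collapse $(\pi,P)$ of $V$ such that $\pi$ is $\mathcal U$-near the identity and $\pi(G\cap V)\subset P$.

**Theorem B.** *The manifold $M$ contains a universal $\sigma Z_n$-set, and any two such sets are ambiently homeomorphic by homeomorphisms arbitrarily near the identity. For $A\subset M$ the following are equivalent:*

1. *$A$ is a universal $\sigma Z_n$-set;*
2. *$A$ is $Z_n$-absorptive;*
3. *$M\setminus A$ is an $n$-dense, $n$-collapsible $G_\delta$-set.*

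*If these hold and $n<\omega$, then $M\setminus A$ is a manifold modeled on the $n$-dimensional Nöbeling space $\nu^n$. For $M=\mu^m$, including $M=Q$, it is homeomorphic to $\nu^n$.*

These theorems prove Conjecture 1 of [1] and answer Problem 1.6 of [3] affirmatively.

The paper [1] ends with two further problems. Problem 1 asks whether $G^\omega$, for a dense $G_\delta$-set $G\subset I$, can be covered by countably many dense tame $G_\delta$-sets. Problem 2 asks how many tame $G_\delta$-sets are needed to cover $Q$, and whether the answer is $\aleph_1$.

Let $\mathcal I$ be the $\sigma$-ideal generated by the dense tame $G_\delta$-subsets of $Q$, and let $\mathcal M$ and $\mathcal N$ be the meager and null ideals. As usual, $\operatorname{cov}(\mathcal I)$ is the least size of a cover of $Q$ by members of $\mathcal I$, and $\operatorname{non}(\mathcal I)$ is the least size of a set not in $\mathcal I$. Banakh, Morayne, Rałowski and Żeberski [5, Theorem 1.6] proved
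$$\aleph_1\le \operatorname{cov}(\mathcal I)\le\operatorname{add}(\mathcal M),\qquad \operatorname{cof}(\mathcal M)\le\operatorname{non}(\mathcal I)\le\mathfrak c .$$

**Theorem C.**

(a) *$\operatorname{cov}(\mathcal I)=\operatorname{add}(\mathcal N)$ and $\operatorname{non}(\mathcal I)=\operatorname{cof}(\mathcal N)$.*

(b) *$G^\omega\notin\mathcal I$ for every dense $G_\delta$-set $G\subset I$.*

*Both statements also hold for the $\sigma$-ideal generated by all tame $G_\delta$-sets.*

Thus the equality $\operatorname{cov}(\mathcal I)=\aleph_1$ is independent of ZFC. Taking $G$ to be the irrationals shows that $\mathcal I$ is strictly smaller than the ideal of countable-dimensional sets.

The proof of Theorem A builds an analogue of the Cantor function: an $n$-collapse $(\pi,P)$ that maps an open $n$-dense set into $P$. Any $Z_n$-set can be pushed off $P$ and then lifted through $\pi$. The use of shrinkable decompositions follows the case $n=0$ in [2].

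## 2. Tools

In Sections 2–5, "manifold" means $\mu^m$-manifold. A $Z$-set is a $Z_m$-set, and a $Z$-embedding is an embedding onto a $Z$-set. The condition $\dim\le\omega$ is vacuous. Approximation refers to arbitrary open covers of the target.

Call a nonempty compact set $C\subset M$ *trivial* if each neighborhood $O$ of $C$ contains a neighborhood $O'$ such that all maps $S^i\to O'$ with $i<m$ are null-homotopic in $O$. For $m=\omega$ we require that $O'$ be contractible in $O$. A UV-map on a manifold is a proper surjection with trivial fibres.

We use the following standard facts. For $m=\omega$, (F1) is ANR theory and (F2)–(F4) are in [8, Chapters IV and XIII]. For finite $m$, see [7] and [9, §§2.1, 4.1].

**(F1)** Points of $M$ are trivial. Let $Y$ be compact with $\dim Y\le m$, and let $f:Y\to M$ be a map. Then $f$ is approximable by maps factoring through finite polyhedra of dimension at most $\dim Y$. If $D\subset Y$ is closed, every map $D\to M$ sufficiently close to $f|D$ extends to a map close to $f$.

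**(F2)** Every proper map from a locally compact space of dimension at most $m$ into $M$ is approximable by $Z$-embeddings.

**(F3)** For each open cover $\mathcal U$ of $M$ there is an open cover $\mathcal V$ such that every homeomorphism between compact $Z$-sets that is $\mathcal V$-near the inclusion extends to a homeomorphism of $M$ that is $\mathcal U$-near the identity. Consequently, homotopic $Z$-embeddings of a compactum differ by a homeomorphism of $M$: subdivide the homotopy and use (F2).

**(F4)** Every UV-map between manifolds is approximable by homeomorphisms.

For finite $m$ we need two more facts.

**(F5)** (Bestvina [7].) A compact, $m$-dimensional, $(m-1)$-connected $LC^{m-1}$ space is homeomorphic to $\mu^m$ if any two maps of $I^m$ into it are approximable by maps with disjoint images.

**(F6)** There is a UV-map $\mu^m\to Q$ (Dranishnikov [10]). Every UV-map $f:\mu^m\to X$ has the following properties [7; 9, §2.1]:

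* $X$ is $(m-1)$-connected and $LC^{m-1}$.
* Preimages of compact absolute retracts are trivial.
* Let $(R,R_0)$ be a finite polyhedral pair with $\dim R\le m$, and let $\psi:R\to X$ be a map. Every lift of $\psi|R_0$ extends to a map $g:R\to\mu^m$ with $fg$ as close to $\psi$ as desired.

Finally, we use the uniqueness theorem of West [16] and Geoghegan–Summerhill [13], in the form of [1, Theorem 1 and Corollary 1].

**(U)** If $B,B'$ are $Z_n$-absorptive and $V\subset M$ is open, there are homeomorphisms of $V$ arbitrarily near the identity that map $B\cap V$ onto $B'\cap V$. If a $Z_n$-absorptive set exists, the universal $\sigma Z_n$-sets are exactly the $Z_n$-absorptive sets.

Clearly, a $\sigma Z_n$-set containing an absorptive set is absorptive.

**Conventions.** Call a compatible metric *good* if its closed unit balls are compact. Good metrics are complete. Every open cover $\mathcal U$ admits an *adapted* metric, meaning a good metric whose closed unit balls refine $\mathcal U$. To obtain one, apply [11, 8.1.10] to a refinement by relatively compact sets. Distances between maps are supremum distances.

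Let $O\subset M$ be open and relatively compact, and let $\varepsilon>0$. A map $h:O\to O$ sufficiently near the identity satisfies
$$d(h(x),x)\le\min\{\varepsilon,d(x,M\setminus O)\}.$$
It therefore extends continuously by the identity to $M$. The extension is proper and uniformly continuous, and it is a homeomorphism if $h$ is.

**Lemma 1.** *Let $K$ be closed in $M$ and a $Z_n$-set of an open set $V\supset K$. If $Y$ is compact and $\dim Y\le n$, the maps $Y\to M\setminus K$ are dense in $C(Y,M)$. Consequently, every $Z_n$-set of an open subset of $M$ is a countable union of compact $Z_n$-sets of $M$.*

*Proof.* By (F1) we may assume that $Y$ is a finite polyhedron. Given $f:Y\to M$, triangulate $Y$ so that each simplex maps into $V$ or into $M\setminus K$. Each simplex is a retract of $I^n$, so the restriction of $f$ to it is approximable by maps missing $K$. Extend such an approximation by (F1). Treat the simplices successively, making each change small enough to preserve the earlier conditions.

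The last assertion follows by taking $Y=I^n$ and using $\sigma$-compactness. ∎

The lemma applies in particular with $n=m$. Conversely, the trace of a $Z_n$-set on an open set $V$ is clearly a $Z_n$-set of $V$.

**Lemma 2.** *Let $d$ be a good metric, $A$ a $\sigma Z_n$-set, $P$ an $n$-thin set and $\varepsilon>0$. There is a homeomorphism $g$ of $M$ with $d(g,\mathrm{id})<\varepsilon$ and $g(A)\cap P=\emptyset$.*

*Proof.* The set of homeomorphisms of $M$ is complete in the metric
$$\min\{1,\ d(g,h)+d(g^{-1},h^{-1})\}.$$
Let $K$ be a $Z_n$-set and $L$ a compact $Z$-set with $\dim L\le n$. The set $\{h:h(L)\cap K=\emptyset\}$ is open.

It is also dense. Given $h$, fix a relatively compact open set $O\supset h(L)$. By Lemma 1 and (F2), the inclusion $h(L)\to O$ is approximable by $Z$-embeddings missing $K$. Applying (F3) in $O$, we obtain homeomorphisms $w$ of $M$, equal to the identity off $O$ and arbitrarily close to the identity, with $wh(L)\cap K=\emptyset$. Since $h^{-1}$ is uniformly continuous on $\overline O$, the maps $wh$ approach $h$ in the above metric.

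Baire's theorem gives $h$ close to the identity with $h(P)\cap A=\emptyset$. Take $g=h^{-1}$. ∎

**Lemma 3.** *A proper map $\pi:M\to M$ that is a uniform limit of homeomorphisms is a UV-map.*

*Proof.* The map $\pi$ is closed and has dense image, so it is onto. Let $O$ be a neighborhood of $\pi^{-1}(y)$. Choose $\varepsilon>0$ with $\pi^{-1}(B(y,2\varepsilon))\subset O$. Choose $\delta<\varepsilon$ such that $B(y,\delta)\subset B(y,\varepsilon)$ witnesses the triviality of $\{y\}$. If $h$ is a homeomorphism with $d(h,\pi)<\delta$, then
$$\pi^{-1}(y)\subset h^{-1}(B(y,\delta))\subset h^{-1}(B(y,\varepsilon))\subset O.$$
Hence $\pi^{-1}(y)$ is trivial. ∎

The next lemma uses a standard device of decomposition theory; compare [2, §3].

**Lemma 4.** *Let $d$ be a good metric, $(\pi,P)$ an $n$-collapse of $M$, and $K$ a $Z_n$-set. There is a homeomorphism $h$ of $M$ with*
$$\pi h(K)\cap P=\emptyset,\qquad d(h,\mathrm{id})\le d(\pi,\mathrm{id})+\tfrac12 .$$

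*Proof.* By Lemma 2, choose $g$ with $d(g,\mathrm{id})\le\frac14$ such that $K'=g(K)$ misses $P$. Put $V=M\setminus K'$. By (F4) there is a homeomorphism $u:\pi^{-1}(V)\to V$ with
$$d(u(x),\pi(x))\le\min\{\tfrac14,\ d(\pi(x),K')\}.$$
Extend $u$ by $\pi$ on $\pi^{-1}(K')$. The estimate shows that the extension is continuous. It is bijective because $\pi$ is one-to-one over $K'$. It is proper because $\pi$ is proper, $d(u,\pi)\le\frac14$ and $d$ is good. Hence $u$ is a homeomorphism of $M$.

Put $h=u^{-1}g$. Then $h(K)=\pi^{-1}(K')$. The distance estimate follows from $d(u^{-1},\mathrm{id})=d(u,\mathrm{id})$. ∎

## 3. Blowing up a cell

We first construct a model, and then transfer it to an arbitrary cell in $M$.

**Lemma 5.** *There are a space $X\cong\mu^m$, a $Z$-set $J\cong I^n$ in $X$, and a UV-map $r:\mu^m\to X$ that is one-to-one over $X\setminus J$, with the following property. There are $Z$-embeddings $s:J\to\mu^m$ with image in $\operatorname{int}r^{-1}(J)$ and with $rs$ arbitrarily close to the inclusion.*

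*Proof.* Choose a UV-map $(a,t):\mu^m\to I^n\times I$ as follows. For $m=\omega$, use the projection of $I^n\times I\times Q\cong Q$. For finite $m$, compose the map in (F6) with a projection.

Identify $x,y\in\mu^m$ whenever $t(x),t(y)\le\frac12$ and $a(x)=a(y)$. This defines a closed equivalence relation, so the quotient $X$ is a compactum. Let $r$ be the quotient map, and identify $J=r(\{t\le\frac12\})$ with $I^n$ by means of $a$.

The fibres over $J$ are the sets $(a,t)^{-1}(\{z\}\times[0,\frac12])$, which are trivial. The other fibres are points. Thus $r$ is a UV-map.

To obtain $s$, approximately lift the map $z\mapsto(z,0)$ through $(a,t)$ and apply (F2). The image lies in the open set $\{t<\frac12\}\subset r^{-1}(J)$.

It remains to show that $J$ is a $Z$-set and $X\cong\mu^m$. If $m=\omega$, then $X=I^n\times\operatorname{Cone}(Q)$ and $J=I^n\times\{\text{vertex}\}$. Both claims follow because $\operatorname{Cone}(Q)\cong Q$ [8, 12.2] and points of $Q$ are $Z$-sets.

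Let $m$ be finite. We approximate a given map $I^m\to X$ by maps missing $J$. By (F6), we may assume that it has the form $rg$ with $g:I^m\to\mu^m$. Fix $\varepsilon>0$. By compactness there is $\delta\in(0,\frac18)$ such that
$$t(x),t(y)\le\tfrac12+4\delta\ \text{ and }\ |a(x)-a(y)|\le\delta\quad\Longrightarrow\quad d(r(x),r(y))<\varepsilon. \tag{1}$$
Write $I^m=R\cup R'$, where $R$ and $R'$ are subcomplexes of a fine triangulation, $tg<\frac12+3\delta$ on $R$, and $tg>\frac12+2\delta$ on $R'$. The map
$$\psi=\bigl(ag,\ \max\{tg,\tfrac12+2\delta\}\bigr):R\to I^n\times I$$
is lifted by $g$ on $R\cap R'$. By (F6) there is $g':R\to\mu^m$, equal to $g$ on $R\cap R'$, with $(a,t)g'$ within $\delta$ of $\psi$. Extend $g'$ by $g$ on $R'$.

Then $tg'>\frac12$ everywhere, so $rg'$ misses $J$. By (1), $rg'$ is $\varepsilon$-close to $rg$. Hence $J$ is a $Z_m$-set.

Now $X\setminus J$ is a nonempty manifold. Two maps $I^m\to X$ can be pushed into it and separated there by (F2). Also, $\dim X=m$ by the countable sum theorem. So $X\cong\mu^m$ by (F5) and (F6). ∎

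**Lemma 6.** *Let $L\cong I^n$ be a $Z$-set in $M$, let $d$ be a compatible metric, and let $\varepsilon>0$. There is a uniformly continuous UV-map $p:M\to M$ that is one-to-one over $M\setminus L$ and satisfies*
$$d(p,\mathrm{id})\le\varepsilon,\qquad L\subset\operatorname{int}p^{-1}(L).$$

*Proof.* Take $X,J,r$ from Lemma 5. In the component of $M$ containing $L$, choose a nonempty relatively compact open set homeomorphic to an open subset of $X$. By (F2) it contains a $Z$-embedded $n$-cell. By Lemma 1, this cell is a $Z$-set both in $M$ and in $X$.

By (F3), the cell can be moved onto $L$ by a homeomorphism of $M$, and onto $J$ by a homeomorphism of $X$. We may therefore identify a relatively compact open neighborhood $O$ of $L$ with an open subset of $X$ in such a way that $L=J$.

By (F4), choose a homeomorphism $u:r^{-1}(O)\to O$ near $r$. Choose $s$ as in Lemma 5. Then $us:L\to O$ is a $Z$-embedding near the inclusion. By (F3) it extends to a homeomorphism $w$ of $O$ near the identity. Put
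$$p=ru^{-1}w:O\to O.$$
This is a UV-map, it is one-to-one over $O\setminus L$, and it can be made as near the identity as desired. Since $u^{-1}w(L)=s(L)\subset\operatorname{int}r^{-1}(L)$, we have $L\subset\operatorname{int}p^{-1}(L)$. Extend $p$ by the identity. ∎

## 4. Proof of Theorem A

**Proposition 7.** *For every good metric $d$ on $M$ there are an $n$-collapse $(\pi,P)$ and a $Z_n$-set $S$ such that $d(\pi,\mathrm{id})\le\frac14$ and $\pi(M\setminus S)\subset P$.*

*Proof.* By (F2), choose a sequence of $Z$-embeddings that is dense in $C(I^n,M)$. Let $L_1,L_2,\dots$ be their images.

Put $\delta_0=\frac12$. We choose maps $p_k$ and numbers $\delta_k$ recursively, writing
$$f_{j,k}=p_{j+1}\circ\dots\circ p_k,\qquad f_{k,k}=\mathrm{id}.$$
At step $k$, apply Lemma 6 to $L_k$. Take $p_k$ so close to the identity that
$$d(f_{j,k},f_{j,k-1})\le2^{-k-1}\delta_j\qquad(0\le j<k). \tag{2}$$
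This is possible because the finitely many maps $f_{j,k-1}$ are uniformly continuous. Then choose $\delta_k\in(0,2^{-k})$ such that $p_k$ maps the $\delta_k$-neighborhood of $L_k$ into $L_k$.

By (2), the uniform limits $\pi_j=\lim_k f_{j,k}$ exist and satisfy $d(\pi_j,\mathrm{id})\le\delta_j/2$. Put $\pi=\pi_0$ and $f_k=f_{0,k}$. Then
$$\pi=f_k\pi_k\quad\text{for every }k. \tag{3}$$
Define
$$P_0=\emptyset,\qquad P_k=P_{k-1}\cup f_{k-1}(L_k),\qquad P=\bigcup_kP_k .$$
Each $P_k$ is compact.

*The map $\pi$ is a UV-map.* It is proper because $d(\pi,\mathrm{id})\le\frac14$ and $d$ is good. Each $p_k$ is a uniform limit of homeomorphisms by (F4). By uniform continuity so is each $f_k$, and hence so is $\pi$. Apply Lemma 3.

*The map $\pi$ is one-to-one over $M\setminus P$.* First, $f_k$ is one-to-one over $M\setminus P_k$, by induction. Indeed, a point $y\notin P_k$ has a single $f_{k-1}$-preimage. That preimage is not in $L_k$, so it has a single $p_k$-preimage.

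Now suppose $\pi(x)=\pi(x')\notin P$. By (3), $\pi_k(x)=\pi_k(x')$ for every $k$. Hence $d(x,x')\le\delta_k$ for every $k$, and $x=x'$.

*The set $P$ is $n$-thin.* Let $\Omega=f_{k-1}^{-1}(M\setminus P_{k-1})$. The restriction $f_{k-1}:\Omega\to M\setminus P_{k-1}$ is a proper bijection, hence a homeomorphism. Therefore
$$P_k\setminus P_{k-1}=f_{k-1}(L_k\cap\Omega)$$
is a $Z$-set of the open set $M\setminus P_{k-1}$ and has dimension at most $n$. It is $n$-thin by Lemma 1. So $P$ is $n$-thin.

*The set $S$.* Let $O_k$ be the open $\delta_k/2$-neighborhood of $L_k$, and put $S=M\setminus\bigcup_kO_k$. This closed set misses every $L_k$, so it is a $Z_n$-set. The map $\pi_k$ sends $O_k$ into the $\delta_k$-neighborhood of $L_k$. Hence
$$\pi(O_k)=f_{k-1}p_k\pi_k(O_k)\subset f_{k-1}(L_k)\subset P.\qquad ∎$$

*Proof of Theorem A.* Apply Proposition 7 to a metric adapted to $\mathcal U$. For a $Z_n$-set $K$, Lemma 4 gives a homeomorphism $h$ with $d(h,\mathrm{id})\le\frac34$ and $\pi h(K)\cap P=\emptyset$. Then $h$ is $\mathcal U$-near the identity and $h(K)\subset S$. ∎

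## 5. Proof of Theorem B

### Existence, uniqueness, and (1)⇔(2)

Fix a metric $d$ on $M$ and a countable base $\mathcal W$ of relatively compact open sets. For $W\in\mathcal W$ and $j\ge1$, apply Theorem A to the manifold $W$ with a sufficiently fine cover. We obtain a $Z_n$-set $S_{W,j}$ of $W$ with the following property: for each $Z_n$-set $K$ of $M$ there is a homeomorphism $h$ of $M$, equal to the identity off $W$, such that
$$d(h,\mathrm{id})\le1/j,\qquad h(K)\cap W\subset S_{W,j}.$$
By Lemma 1, $B=\bigcup_{W,j}S_{W,j}$ is a $\sigma Z_n$-set of $M$. We show that it is absorptive.

Let $K$ be a $Z_n$-set, $V$ an open set and $\mathcal U$ an open cover of $V$. Let $\varrho$ be a metric on $V$ adapted to $\mathcal U$. Using a compact exhaustion of $V$, choose a cover $W_1,W_2,\dots\in\mathcal W$ of $V$, possibly finite, that is locally finite in $V$ and has $\overline{W_i}\subset V$.

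The metrics $d$ and $\varrho$ are uniformly equivalent on each $\overline{W_i}$. So we can recursively choose homeomorphisms $h_i$, equal to the identity off $W_i$, such that $H_i=h_i\circ\dots\circ h_1$ satisfies
$$\varrho(h_i|V,\mathrm{id})\le2^{-i-2},\qquad H_i(K)\cap W_i\subset B.$$
Since $h_i$ is the identity off $W_i$, induction gives
$$H_i(K)\cap(W_1\cup\dots\cup W_i)\subset B. \tag{4}$$

Each $H_i$ moves points of $V$ by at most $\frac14$. Each closed unit $\varrho$-ball meets only finitely many $W_i$. Hence the sequences $(H_i)$ and $(H_i^{-1})$ are eventually constant on every ball of radius $\frac12$. Their limits are mutually inverse homeomorphisms of $V$.

The limit $h$ of $(H_i)$ is $\mathcal U$-near the identity, and (4) gives $h(K\cap V)\subset B$. Thus $B$ is absorptive. Uniqueness and (1)⇔(2) now follow from (U).

### (2)⇔(3)

By Baire's theorem in $C(I^n,M)$, a set is a $\sigma Z_n$-set exactly when its complement is an $n$-dense $G_\delta$-set. Assume that $A$ is such a set. Fix an open set $V$, an open cover $\mathcal U$ of $V$, and an adapted metric $\varrho$ on $V$.

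Suppose (3) holds. Choose an $n$-collapse $(\pi,P)$ of $V$ with $\varrho(\pi,\mathrm{id})\le\frac12$ and $\pi(V\setminus A)\subset P$. For a $Z_n$-set $K$, Lemma 4 gives a homeomorphism $h$ of $V$ with $\varrho(h,\mathrm{id})\le1$ and $\pi h(K\cap V)\cap P=\emptyset$. Hence $h(K\cap V)\subset A$, which proves (2).

Suppose (2) holds. Apply Proposition 7 in $V$ to obtain $\pi,P,S$. By Lemma 1, $A\cup S$ is a $\sigma Z_n$-set of $M$, so it is absorptive. By (U) there is a homeomorphism $h$ of $V$ with $\varrho(h,\mathrm{id})\le\frac12$ and
$$h(V\setminus A)=V\setminus(A\cup S).$$
Then $(\pi h,P)$ is an $n$-collapse of $V$, the map $\pi h$ is $\mathcal U$-near the identity, and $\pi h(V\setminus A)\subset P$. This proves (3).

### The complement

Let $n<\omega$, let $A$ be absorptive, and put $G=M\setminus A$. We use Nagórko's characterization [15]:

> An $n$-dimensional Polish $LC^{n-1}$ space is a $\nu^n$-manifold if every map into it from a Polish space of dimension at most $n$ is approximable by closed embeddings. If it is also $(n-1)$-connected, it is homeomorphic to $\nu^n$.

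*Connectivity.* Let $O\subset M$ be open, let $i<n$, and let $f:S^i\to G\cap O$ be null-homotopic in $O$. The extensions $D^{i+1}\to O$ of $f$ form a nonempty completely metrizable space. Fix a closed ball $D'\subset\operatorname{int}D^{i+1}$ and a $Z_n$-set $K$. The extensions that map $D'$ off $K$ form an open dense subset, by Lemma 1 and by (F1) applied to $S^i\cup D'$.

Baire's theorem therefore gives an extension into $G\cap O$. Hence $G$ is $LC^{n-1}$, and it is $(n-1)$-connected when $M=\mu^m$.

*Closed embeddings.* Let $Y$ be Polish with $\dim Y\le n$, and let $f:Y\to G$ be a map. Any open cover of $G$ is the trace of an open cover of some open set $V\supset G$. The set $A\cap V$ is absorptive in $V$: for a $Z_n$-set $K$ of $V$, apply (U) to $A\cup K$ and $A$. So we may assume $V=M$.

Choose a metrizable compactification of $Y$, of dimension at most $n$, over which $f$ extends to a map $\bar f$ into the one-point compactification of $M$ [12, §1.7]. Put $\bar Y=\bar f^{-1}(M)$. By (F2), approximate the proper map $\bar f|\bar Y$ by a $Z$-embedding $e$.

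The set $e(\bar Y)$ is $n$-thin, so Lemma 2 gives a homeomorphism $g$ with $g(A)\cap e(\bar Y)=\emptyset$. Since $\bar Y\setminus Y$ is $\sigma$-compact, the set
$$A'=g(A)\cup e(\bar Y\setminus Y)$$
is absorptive. Moreover, $e(Y)=e(\bar Y)\setminus A'$ is closed in $M\setminus A'$. By (U), choose $h$ near the identity with $h(A')=A$. Then $he|Y$ is a closed embedding into $G$ approximating $f$.

*Dimension.* By the preceding step, $G$ contains an $n$-cell. The union of the cells $L_k$ from Proposition 7 has dimension $n$. By the enlargement theorem [12, §1.5], it lies in an $n$-dimensional $G_\delta$-set $G'$. Then $M\setminus G'$ is a $\sigma Z_n$-set, so some homeomorphism $h$ maps it into $A$. Hence $G\subset h(G')$ and $\dim G=n$.

This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

Index the coordinates of $Q$ by $\mathbb N=\{1,2,\dots\}$, and use the metric $\max_i2^{-i}|x_i-y_i|$.

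We recall the definitions from [1], using Proposition 2 there. An open set $U\subset Q$ is a *tame ball* if $\overline U$ has an open neighborhood $O$ with
$$(O,\overline U)\cong(Q\times[0,\infty),\,Q\times[0,1]).$$
A family of tame balls is *tame* if it satisfies two conditions:

* for each $\varepsilon>0$, only finitely many members have diameter at least $\varepsilon$;
* distinct members $U,V$ satisfy $\overline U\cap\overline V=\emptyset$, $\overline U\subset V$ or $\overline V\subset U$.

A *tame $G_\delta$-set* is the set of points lying in infinitely many members of a tame family.

A *slalom of width $w$* is a sequence of sets $S(k)\subset\mathbb N$ with $|S(k)|\le w(k)$. It *captures* $\varphi\in\mathbb N^{\mathbb N}$ if $\varphi(k)\in S(k)$ for all but finitely many $k$. Bartoszyński's theorem [6, §2.3] says that, for any $w$ tending to infinity:

* $\operatorname{add}(\mathcal N)$ is the least size of a family of functions not captured by a single slalom of width $w$;
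* $\operatorname{cof}(\mathcal N)$ is the least number of slaloms of width $w$ needed to capture every function.

### Avoiding tame sets

Call a set *$r$-split* if it is a finite union of pairwise disjoint compact sets, none of which meets both $\{x_j=0\}$ and $\{x_j=1\}$ for any $j\le r$. Put $r_k=\sum_{l=1}^kl^22^l$, with $r_0=0$. A *$k$-block* is a union of at most $k^2$ sets that are $r_k$-split. We write $\limsup E_k$ for the set of points lying in infinitely many $E_k$.

**Lemma 8.**

(i) *Every countable union of tame $G_\delta$-sets lies in $\limsup E_k$ for some sequence of $k$-blocks $E_k$.*

(ii) *For each $k$ there is a countable family $\mathcal B_k$ of $k$-blocks such that every $k$-block lies in the interior of a member of $\mathcal B_k$.*

(iii) *For each $k\ge1$, let $\mathcal S_k$ be a family of at most $2^k$ $k$-blocks. Then some point of $(0,1)^\omega$ lies in no member of any $\mathcal S_k$.*

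*Proof.* (i) Let $T_1,T_2,\dots$ be tame $G_\delta$-sets, and put $\varepsilon_k=2^{-r_k}$. In a tame family defining $T_i$, consider the members of diameter less than $\varepsilon_l$. Each lies in a maximal such member. The closures of these maximal members form a disjoint cover $\mathcal D_{i,l}$ of $T_i$.

For $k\ge l$, let $E_{i,l,k}$ be the union of the finitely many members of $\mathcal D_{i,l}$ with diameter in $[\varepsilon_{k+1},\varepsilon_k)$. This set is $r_k$-split, and $T_i\subset\bigcup_{k\ge l}E_{i,l,k}$ for every $l$. Take $E_k=\bigcup_{i,l\le k}E_{i,l,k}$.

(ii) Enlarge the pieces of each split set slightly to finite unions of closed rational boxes, each restricting only finitely many coordinates.

(iii) We follow the classical proof that $Q$ is strongly infinite-dimensional. List the split sets forming the members of $\mathcal S_k$ as $F_j$, for $r_{k-1}<j\le r_k$, adding empty sets if necessary.

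Let $A_j$ be the union of the face $\{x_j=0\}$ and the pieces of $F_j$ that meet it. Let $B_j$ be the union of $\{x_j=1\}$ and the remaining pieces. These are disjoint closed sets. Choose a map $g_j:Q\to I$ equal to $1$ on $A_j$ and to $0$ on $B_j$.

The map $(g_j)_j:Q\to Q$ has a fixed point $x$. If $x\in A_j$, then $x_j=1$ and so $x\in B_j$, which is impossible. Similarly $x\notin B_j$. Hence $x\notin F_j$ and $0<x_j<1$ for every $j$. ∎

### Constructing tame sets

The next lemma splits the indices into alternating intervals, as in Bartoszyński's decomposition of a null set into two small sets [6, §2.5].

**Lemma 9.** *Let $(c_l)$ be a dense sequence in $(0,1)$, and put $D_k=\{c_1,\dots,c_k\}$. Let $K_k\subset Q$ be compact sets such that $x_i\notin D_k$ whenever $x\in K_k$ and $i\le k$. Then $\limsup K_k$ is covered by two dense tame $G_\delta$-sets.*

*Proof.* Put $k_1=2$ and $k_2=3$. Given $k_s<k_{s+1}$, let $Y_s=\bigcup_{k_s\le k<k_{s+1}}K_k$. The set $\{x_i:x\in Y_s,\ i\le k_s\}$ is compact and misses $D_{k_s}$. Choose $\Gamma_s\subset(0,1)$ disjoint from it such that:

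* $\Gamma_s$ is a finite disjoint union of nondegenerate closed intervals with endpoints among the $c_l$;
* $D_{k_s}\subset\operatorname{int}\Gamma_s$, and $\Gamma_s$ has total length less than $1/s$.

Then choose $k_{s+2}>k_{s+1}$ so that $D_{k_{s+2}}$ contains these endpoints.

Let $\Gamma_s'$ be the component of $\Gamma_s$ containing $c_1$. An *$s$-box* is a set
$$J_1\times\dots\times J_{k_s-1}\times H\times I\times I\times\cdots,$$
where each $J_i$ is a component of $I\setminus\Gamma_s$, and $H$ is one of the two components of $I\setminus\Gamma'_s$.

Each box is a tame ball. To see this, write it as $R\times Q$ with $R\subset I^{k_s}$. A slightly larger relatively open box $O$ satisfies
$$(O,\overline R)\cong\bigl(\mathbb R^p\times[0,\infty)^q,\ [-1,1]^p\times[0,1]^q\bigr),$$
where $q\ge1$ because of the factor $H$. Thus the frontier $\Sigma$ of $R$ is a cell in the manifold boundary of $\overline R$, and $O\setminus R\cong\Sigma\times[1,\infty)$. By $Z$-set unknotting,
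$$(\overline R\times Q,\Sigma\times Q)\cong(Q\times[0,1],Q\times\{1\}).$$
Attaching the collar proves the claim.

The finitely many $s$-boxes have disjoint closures and cover $Y_s$. Their union is $1/s$-dense in $Q$, and their diameters tend to $0$ as $s\to\infty$.

Let $s'\ge s+2$. The closure of a component of $I\setminus\Gamma_{s'}$ misses the endpoints of $\Gamma_s$. Since $k_s<k_{s'}$, the closure of an $s'$-box either lies in a given $s$-box or misses its closure.

Hence the boxes with $s$ even form a tame family, and so do those with $s$ odd. The two resulting tame $G_\delta$-sets are dense by Baire's theorem. They cover $\limsup Y_s=\limsup K_k$. ∎

### Proof of (a)

Let $\mathcal I$ be either of the two ideals. By Lemma 8(i) and (ii), each $T\in\mathcal I$ lies in $\limsup E^T_k$ for some $E^T\in\prod_k\mathcal B_k$. Enumerate each $\mathcal B_k$ by $\mathbb N$. For a slalom $S$ of width $2^k$, Lemma 8(iii) gives a point $x_S$ such that
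$$S\text{ captures }E^T\quad\Longrightarrow\quad x_S\notin T.$$
By Bartoszyński's theorem, $\operatorname{cov}(\mathcal I)\ge\operatorname{add}(\mathcal N)$ and $\operatorname{non}(\mathcal I)\le\operatorname{cof}(\mathcal N)$.

For the reverse inequalities we use grids with disjoint gaps, in the spirit of the Kolmogorov–Ostrand covers. Enumerate the rational open intervals in $(0,1)$ as $J^1_\emptyset,J^2_\emptyset,\dots$. For each $l$ and each finite sequence $\tau$ in $\mathbb N$, recursively choose pairwise disjoint nonempty open intervals $J^l_{\tau^\frown a}$, $a\in\mathbb N$, with closures in $J^l_\tau$. For $\varphi\in\mathbb N^{\mathbb N}$ put
$$K_k^\varphi=\{x\in Q: x_i\notin J^l_{\varphi|k}\text{ for all }i,l\le k\},\qquad T_\varphi=\limsup K^\varphi_k.$$
Choose $c_l\in\bigcap_kJ^l_{\varphi|k}$. These points are dense in $(0,1)$, so Lemma 9 gives $T_\varphi\in\mathcal I$.

For $x\in Q$ define
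$$S_x(k)=\{\tau(k):\ \tau\in\mathbb N^k\text{ and }x_i\in J^l_\tau\text{ for some }i,l\le k\}.$$
Each pair $(i,l)$ contributes at most one $\tau$, so $S_x$ is a slalom of width $k^2$. If $x\notin K_k^\varphi$, then $\varphi(k)\in S_x(k)$. Therefore
$$x\notin T_\varphi\quad\Longrightarrow\quad S_x\text{ captures }\varphi.$$

If no single slalom of width $k^2$ captures a family $\Phi$, then the sets $T_\varphi$, $\varphi\in\Phi$, cover $Q$. If $X\notin\mathcal I$, then $X\not\subset T_\varphi$ for every $\varphi$, so the slaloms $S_x$, $x\in X$, capture every function. Hence $\operatorname{cov}(\mathcal I)\le\operatorname{add}(\mathcal N)$ and $\operatorname{non}(\mathcal I)\ge\operatorname{cof}(\mathcal N)$. ∎

### Proof of (b)

The set $F=(0,1)\setminus G$ is a countable union of compact nowhere dense subsets of $(0,1)$. Let $\mathcal H$ be the Polish group of increasing homeomorphisms of $I$.

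For compact nowhere dense sets $C,C'\subset(0,1)$, the set
$$\{(g,h)\in\mathcal H^2:g(C)\cap h(C')=\emptyset\}$$
is open and dense. For density, cover $g(C)$ by finitely many short disjoint open intervals, and within each one squeeze its part of $g(C)$ into a subinterval missing $h(C')$.

Mycielski's theorem [14, 19.1] says that a comeager relation on a nonempty perfect Polish space holds for all pairs of distinct points of some Cantor set. So there is a Cantor set $\Delta\subset\mathcal H$ such that the sets $h(F)$, $h\in\Delta$, are pairwise disjoint.

Suppose $G^\omega\in\mathcal I$. By Lemma 8(i), $G^\omega\subset\bigcup_kE_k$ for some $k$-blocks $E_k$. For $h\in\mathcal H$, let $\hat h$ act on $Q$ by applying $h$ to every coordinate. It preserves every face, so $\hat h(E_k)$ is a $k$-block. By Lemma 8(ii), each $h$ has a neighborhood $N$ such that $\bigcup_{g\in N}\hat g(E_k)$ lies in a single $k$-block.

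We can therefore choose a Cantor scheme of nonempty clopen sets $\Delta_\tau\subset\Delta$, indexed by finite binary sequences, and $k$-blocks $E_\tau$ for $|\tau|=k\ge1$, such that
$$\hat h(E_k)\subset E_\tau\qquad(h\in\Delta_\tau).$$
The set $\Delta'=\bigcap_k\bigcup_{|\tau|=k}\Delta_\tau$ is uncountable. By Lemma 8(iii), some $x\in(0,1)^\omega$ lies in no $E_\tau$.

For every $h\in\Delta'$ we then have $\hat h^{-1}(x)\notin G^\omega$, so $x_j\in h(F)$ for some $j$. Thus the countable set $\{x_j:j\in\mathbb N\}$ meets uncountably many pairwise disjoint sets, a contradiction. ∎
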